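\documentclass{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dv}{\operatorname{div}}

\title{Square-Root Speedup of Underdamped Langevin Dynamics\\ for Nonconvex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
For a convex potential with the spectral gap $m$, inertia reduces the relaxation time of Langevin dynamics from $m^{-1}$ to $m^{-\frac12}$. The known bounds lose this speedup when the negative part of the Hessian is much larger than $m$. We prove that the speedup persists for large classes of such potentials. First, let $H$ be a diagonal matrix or a graph Laplacian with the condition number $\kappa$. Suppose that the Hessian lies between $-\Lambda H$ and $\Lambda H$, and that the conditional distributions of the target satisfy the same Poincar\'e inequalities as those of the Gaussian distribution with the precision matrix $H$. Then, in every dimension, the $L^2$ mixing time at the best damping rate $\gamma$ satisfies
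\begin{equation*}
    \frac{2}{5\sqrt m} \Le \inf_{\gamma > 0} \tmix(\gamma) \Le \frac{C_\Lambda}{\sqrt m} \exp\sqrt{2 \log(1 + \Lambda) \log\kappa} .
\end{equation*}
Second, we remove the subpolynomial factor for nonconvex chains and polymer networks at every temperature, and for nonconvex lattice gradient models at high temperature. In particular, a Fermi--Pasta--Ulam--Tsingou chain of $N$ particles with a double-well interaction mixes in a time of the order $N$, where the previous bounds give $N^2$. Finally, we show that no damping rate gives any speedup for a Curie--Weiss model near its critical point, although its Hessian is bounded.
\end{abstract}

\section{Introduction}
\label{sec: intro}

Fix a smooth confining potential $U$ on $\R^n$ and a damping rate $\gamma > 0$. The underdamped Langevin dynamics
\begin{equation}
    \D X_t = V_t \,\D t , \qquad
    \D V_t = -\bigl( \nabla U(X_t) + \gamma V_t \bigr) \D t + \sqrt{2\gamma}\,\D B_t
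    \label{eq: uld}
\end{equation}
has the equilibrium $\mu \propto \exp( -U(x) - \frac12 |v|^2 )$, whose position marginal is $\bar\mu \propto e^{-U}$. The overdamped dynamics, with the generator $\bar{\mathcal L} = \Delta - \nabla U \cdot \nabla$, also samples $\bar\mu$. It relaxes in the time $m^{-1}$, where $m$ is the spectral gap of $\bar{\mathcal L}$. One adds inertia in the hope of reducing this time to $m^{-\frac12}$, and we ask for which potentials the hope is justified.

We use the two measures of convergence studied by Ye, Wang and Zhang \cite{ye2026}. The mixing time $\tmix(\gamma)$ is the time that the semigroup needs to contract all centered functions in $L^2(\mu)$ by the factor $e^{-1}$. The normalized variance $\mathbb V(\gamma)$ is the largest asymptotic variance of the time average of a function of the position with unit variance. If $\nabla^2 U \Ge -K$, their results give
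\begin{equation}
    \frac15 \Bigl( \frac\gamma m + \frac1\gamma \Bigr) \Le \tmix(\gamma) \Le C \Bigl( \frac\gamma m + \frac{1 + K/m}{\gamma} \Bigr) .
    \label{eq: known}
\end{equation}
When $K$ is at most a multiple of $m$, the two sides agree, and $\gamma = \sqrt m$ gives the square-root speedup, as first proved by Cao, Lu and Wang \cite{cao2023}. Molecular systems are far from this case. There $K$ is set by a single nonconvex bond and is of the order $1$, while $m$ tends to $0$ with the size of the system. The bounds \eqref{eq: known} then place the best mixing time anywhere between $m^{-\frac12}$ and $m^{-1}$, so they do not decide whether inertia helps at all. This is already so for the anharmonic chain
\begin{equation}
    U(x) = \sum_{i=1}^N W( x_i - x_{i-1} ) , \qquad x_0 = 0 ,
    \label{eq: chain}
\end{equation}
with a nonconvex $W$, for which $m$ is of the order $N^{-2}$.

We show that both extremes occur, and that the speedup survives when the nonconvexity is weak in the slow directions, however strong it is in the fast ones. To express this, we compare $\bar\mu$ with a Gaussian distribution whose precision matrix $H$ is diagonal or is the Laplacian of a weighted graph. We make two assumptions.
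\begin{itemize}
    \setlength{\itemsep}{0pt}
    \item The Hessian is bounded relative to $H$, that is, $-\Lambda H \Le \nabla^2 U \Le \Lambda H$.
    \item Whichever coordinates are fixed, and at whichever values, the conditional distribution of the other coordinates satisfies the Brascamp--Lieb inequality of the corresponding block of $H$.
\end{itemize}
Both concern the equilibrium only, and neither requires convexity. For an interaction that depends on differences of positions and has a bounded second derivative, as in \eqref{eq: chain}, the first assumption is automatic with the graph Laplacian as $H$.

There are three contributions. First, Theorem~\ref{thm: main} replaces the ratio $K/m$ in \eqref{eq: known}, which can be as large as the condition number $\kappa$ of $H$, by a quantity $\kappa^{o(1)}$. With the smallest eigenvalue $b$ of $H$, it proves $b \Le m \Le \Lambda b$ and, for every $\gamma > 0$,
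\begin{equation*}
    \mathbb V(\gamma) \Le \frac{16\gamma}{b} + \frac{144\, \mathcal E^2}{\gamma} , \qquad
    \mathcal E := ( 1 + \Lambda )^3 \exp\sqrt{2 \log(1 + \Lambda) \log\kappa} .
\end{equation*}
The best mixing time is therefore $m^{-\frac12} \kappa^{o(1)}$, in every dimension. The theorem covers ill-conditioned multimodal targets, and it gives the mixing time $L^{1 + o(1)}$ for every gradient model in a lattice box of side $L$ that satisfies the two assumptions.

Second, Theorems~\ref{thm: network} and~\ref{thm: lattice} prove that the lower bound of \eqref{eq: known} is the truth,
\begin{equation*}
    \tmix(\gamma) \asymp \frac\gamma m + \frac1\gamma , \qquad \forall \gamma > 0 ,
\end{equation*}
for chains and polymer networks with an arbitrarily nonconvex bond at any temperature, and for nonconvex gradient models on any graph of bounded degree at high temperature. For the chain \eqref{eq: chain}, the optimal damping rate is of the order $N^{-1}$ and the optimal mixing time is of the order $N$. No ergodic property of the Hamiltonian flow is used. We know of no earlier proof of the square-root speedup for a nonconvex chain or gradient model.

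Third, Theorem~\ref{thm: critical} exhibits the other extreme. For a Curie--Weiss model near criticality, the Hessian is bounded and the second assumption holds with a multiple of $m I$ as $H$, yet $\tmix(\gamma) \Ge c\, m^{-1}$ for every $\gamma$. So the first assumption cannot be weakened to an absolute bound of the Hessian.

The upper bounds rest on a divergence equation. Given a centered function $g$, we seek a vector field with the weighted divergence $g$, the size $m^{-\frac12} \norm{g}$ and a derivative of the size $\norm{g}$. The proof of \eqref{eq: known} takes a gradient field and applies the Bochner formula, which produces the ratio $K/m$. We build a field that is not a gradient, one scale at a time. At each scale we solve a preconditioned equation, and then remove the dependence of the solution on the fast degrees of freedom by conditioning on a random set of coordinates. The resulting error lives on the finer scales, and the first assumption keeps it bounded.

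Section~\ref{sec: related} discusses earlier work. Section~\ref{sec: preliminaries} collects the facts that we quote, and Section~\ref{sec: notation} gives the notations and the assumptions. The results are in Section~\ref{sec: results}, and open questions are in Section~\ref{sec: conclusion}. All proofs are in the appendices.

\section{Related works}
\label{sec: related}

Our results connect the theory of accelerated convergence with the theory of functional inequalities for nonconvex spin systems.

\subsection{Acceleration by inertia}

Hypocoercivity \cite{villani2009, dolbeault2015} gives exponential convergence of \eqref{eq: uld} for many nonconvex potentials, without identifying the optimal rate. Building on the variational method of Albritton, Armstrong, Mourrat and Novack \cite{albritton2024}, Cao, Lu and Wang \cite{cao2023} obtain the rate $\sqrt m$ for convex potentials. Eberle and L\"orler \cite{eberle2024} show that no lift of the overdamped dynamics has a better order. The rate is refined or extended to manifolds and convex domains in \cite{eberle2024b, eberle2026, fan2026, du2026, ye2026}, and its analogues for the entropy and for hypercontractivity are proved for convex potentials in \cite{lu2026, li2026}. The bounds in these works that allow nonconvex potentials give the order $\sqrt m$ only when $K$ is at most a multiple of $m$.

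For nonconvex potentials, Eberle, Guillin and Zimmer \cite{eberle2019} obtain contraction by coupling, at a rate that deteriorates with the size of the nonconvex region. In a deep double well, inertia changes only the prefactor of the Arrhenius time \cite{herau2008, lee2025}. L\"uscher and Schaefer \cite{luscher2011} argue by perturbation theory that hybrid Monte Carlo loses its free-field speedup in interacting field theories. Theorem~\ref{thm: critical} proves a statement of this kind for \eqref{eq: uld} in a mean-field model.

The use of a divergence equation, or of the dual inequality of Lions, in hypocoercivity is not new \cite{albritton2024, cao2023, brigati2025, dietert2022}. Our Lemma~\ref{lem: reduction} is the argument of \cite[Theorem~2]{ye2026} with a general field in place of a gradient. The new part is the estimate of the constant of the Lions inequality, uniformly in the dimension and without convexity.

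\subsection{Functional inequalities for nonconvex systems}

For the overdamped dynamics of nonconvex chains, the gap $N^{-2}$ follows from uniform Poincar\'e inequalities for canonical ensembles \cite{landim2002, caputo2003}. Grunewald, Otto, Villani and Westdickenberg \cite{grunewald2009} and Menz and Otto \cite{menz2013} prove logarithmic Sobolev inequalities by coarse-graining, using the fact that a long block has a convex effective potential. Lemma~\ref{lem: two scales} carries their idea over to the Lions inequality, and Lemma~\ref{lem: convex} is a vector-valued version of their local Cram\'er theorem. In higher dimensions, nonconvex gradient models behave like convex ones at high temperature \cite{cotar2009, cotar2012}, and they can have phase transitions otherwise \cite{biskup2007}.

Assumptions that hold uniformly over all pinnings are common in the analysis of Glauber dynamics \cite{anari2020, chen2022}. The random pinned set that we use is the determinantal set of the roots of a random spanning forest, studied by Avena and Gaudilli\`ere \cite{avena2018}. The identity \eqref{eq: mean green} for this set is known from determinantal sampling \cite{mutny2020}, and we include its short proof.

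\section{Preliminaries}
\label{sec: preliminaries}

Throughout, $U$ satisfies the qualitative Assumption~\ref{ass: growth} below. We write $\mu(\psi)$ for the mean of $\psi$ and $\norm{\psi}$ for its norm in $L^2(\mu)$. Functions of the position are identified with elements of $L^2(\bar\mu)$.

\subsection{Poisson equation and mixing time}

The generator of \eqref{eq: uld} is $\mathcal L = \mathcal A + \gamma ( \Delta_v - v \cdot \nabla_v )$ with $\mathcal A := v \cdot \nabla_x - \nabla U \cdot \nabla_v$. The average of $\psi$ over the Gaussian velocity is denoted by $\langle\psi\rangle$. For $f \in L^2(\bar\mu)$ with $\mu(f) = 0$, let $\phi := \int_0^\infty e^{t\mathcal L} f \,\D t$. By \cite[Theorem~2 and Lemma~4]{ye2026}, $\phi$ and $\nabla_v\phi$ belong to $L^2(\mu)$, and
\begin{align}
    \mu( \phi\, \mathcal A\psi ) + \gamma \mu( \nabla_v\phi \cdot \nabla_v\psi ) & = \mu( f \psi ) , \label{eq: weak} \\
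    \mu\bigl( \phi\, ( v \cdot F - \nabla_v \cdot F ) \bigr) & = \mu( \nabla_v\phi \cdot F ) \label{eq: adjoint}
\end{align}
for all smooth functions $\psi$ and fields $F$ such that $\psi$, $\mathcal A\psi$, $\nabla_v\psi$, $F$ and $v \cdot F - \nabla_v \cdot F$ belong to $L^2(\mu)$. Moreover, the asymptotic variance $\sigma_f^2$ and the velocity average of $\phi$ satisfy
\begin{equation}
    \sigma_f^2 = 2\gamma \norm{\nabla_v\phi}^2 = 2 \mu( f \phi ) , \qquad
    \norm{\phi - \langle\phi\rangle} \Le \norm{\nabla_v\phi} .
    \label{eq: energy}
\end{equation}
With the suprema over the nonzero centered $f \in L^2(\bar\mu)$ and $\psi \in L^2(\mu)$, set
\begin{equation*}
    \mathbb V(\gamma) := \sup_f \frac{\sigma_f^2}{\norm{f}^2} , \qquad
    \tmix(\gamma) := \inf\Bigl\{ t \Ge 0 : \sup_\psi \frac{\norm{e^{t\mathcal L}\psi}}{\norm{\psi}} \Le e^{-1} \Bigr\} .
\end{equation*}
If $\nabla^2 U \Ge -K$, then \cite[Section~5.3 and Theorem~6]{ye2026} give
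\begin{equation}
    \frac{2\gamma}{m} \Le \mathbb V(\gamma) \Le \frac{2 ( \gamma^2 + m + K )}{m\gamma} , \qquad
    \frac{1 - e^{-1}}{2} \max\Bigl( \mathbb V(\gamma) , \frac1\gamma \Bigr) \Le \tmix(\gamma) \Le \Bigl( 1 + \frac\pi2 \Bigr) \Bigl( \mathbb V(\gamma) + \frac3\gamma \Bigr) ,
    \label{eq: quoted}
\end{equation}
which imply \eqref{eq: known}. The comparison of $\tmix$ with $\mathbb V$ does not involve $K$, so it suffices to estimate $\mathbb V$.

\subsection{Lions inequality}

For a field $w \colon \R^n \to \R^n$, let $\nabla w = ( \partial_j w_i )_{ij}$ be its Jacobian matrix, measured in the Hilbert--Schmidt norm, and set
\begin{equation*}
    \nabla^* w := -\dv w + \nabla U \cdot w , \qquad
    \norm{w}_\gamma^2 := \norm{\nabla w}^2 + \gamma^2 \norm{w}^2 .
\end{equation*}
Let $\mathcal D$ be the space of the fields with $w, \nabla w, \nabla^* w \in L^2(\bar\mu)$, where derivatives are weak. Cutting off and mollifying shows that the smooth fields with compact support are dense in $\mathcal D$ for the sum of these three norms.

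\begin{definition}
\label{def: lions}
    For $u \in L^2(\bar\mu)$, let $\mathfrak N_\gamma(u) := \sup\{ \mu( u \nabla^* w ) : w \in \mathcal D ,\ \norm{w}_\gamma \Le 1 \}$. The Lions constant $\mathfrak C(\gamma)$ is the smallest constant such that
    \begin{equation*}
        \norm{u - \mu(u)} \Le \mathfrak C(\gamma)\, \mathfrak N_\gamma(u) , \qquad \forall u \in L^2(\bar\mu) .
    \end{equation*}
\end{definition}

If every centered $g \in L^2(\bar\mu)$ equals $\nabla^* w$ for some $w \in \mathcal D$ with $\norm{w}_\gamma \Le C \norm{g}$, then $\mathfrak C(\gamma) \Le C$, as the choice $g = u - \mu(u)$ shows.

\subsection{Pinning}

For $S \subset \{ 1, \dots, n \}$, let $E_S$, $\Var_S$ and $\Cov_S$ be the expectation, the variance and the covariance under $\bar\mu$ conditioned on $x_S = (x_i)_{i \in S}$. We call $S$ the pinned set. Let $e^{-U_S}$ be the density of the marginal distribution of $x_S$. For $\eta \in \R^n$ and a smooth function $f$ whose derivatives grow at most polynomially,
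\begin{equation}
    \eta \cdot \nabla E_S f = E_S[ \eta \cdot \nabla f ] - \Cov_S( f , \eta \cdot \nabla U ) , \qquad
    \eta \cdot \nabla U_S = E_S[ \eta \cdot \nabla U ] .
    \label{eq: derivative}
\end{equation}
For $\eta$ supported in $S$, this is a differentiation under the integral. For $\eta$ supported in the complement $S^c$, all sides vanish by an integration by parts.

For a positive definite matrix $H$, let $H_{S^c}$ be its principal block indexed by $S^c$, and let $G_S$ be the inverse of this block, extended by zeros to an $n \times n$ matrix. It is the conditional covariance matrix of the Gaussian distribution with the precision matrix $H$. Since $\zeta \cdot G_S \zeta$ is the maximum of $2 \zeta \cdot \eta - \eta \cdot H \eta$ over the vectors $\eta$ supported in $S^c$, we have $G_S \Le H^{-1}$.

\section{Notations and assumptions}
\label{sec: notation}

The letters $c$ and $C$ stand for positive constants that may change between occurrences, and $\asymp$ means that the ratio of two quantities lies between such constants. They never depend on $\gamma$ or on the size of the system. Table~\ref{tab: notation} summarizes the symbols.

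\begin{table}[!htb]
\centering
\begin{tabular}{@{}ll@{}}
\toprule
\textbf{symbol} & \textbf{meaning} \\
\midrule
$m$ & spectral gap of the overdamped generator $\bar{\mathcal L}$ \\
$\tmix(\gamma)$, $\mathbb V(\gamma)$, $\mathfrak C(\gamma)$ & mixing time, normalized variance and Lions constant \\
$H$, $b$, $\kappa$ & reference matrix, its smallest eigenvalue and its condition number \\
$\Lambda$ & bound of the Hessian relative to $H$ \\
$E_S$, $G_S$ & conditional expectation and Gaussian covariance for the pinned set $S$ \\
$W$ & bond potential of a network \\
\bottomrule
\end{tabular}
\caption{Symbols used in the results.}
\label{tab: notation}
\end{table}

The first assumption is qualitative, and none of its constants enters our bounds.

\begin{assumption}[growth]
\label{ass: growth}
    The potential $U$ is smooth, its derivatives grow at most polynomially and its Hessian is bounded from below. Moreover, $U(x) / |x| \to \infty$ and $\frac14 |\nabla U|^2 - \frac12 \Delta U \to \infty$ as $|x| \to \infty$.
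\end{assumption}

Then $\bar{\mathcal L}$ has a discrete spectrum \cite[Corollary~4.10.9]{bakry2014}, $m > 0$ and the hypotheses of \cite{ye2026} hold.

The next two assumptions are used in Section~\ref{sec: general}. A \emph{reference matrix} is a positive definite symmetric matrix $H$ with nonpositive off-diagonal entries and nonnegative row sums. Positive diagonal matrices and Dirichlet Laplacians of weighted graphs are examples.

\begin{assumption}[relative smoothness]
\label{ass: smooth}
    For a reference matrix $H$ and a constant $\Lambda$,
    \begin{equation*}
        -\Lambda H \Le \nabla^2 U(x) \Le \Lambda H , \qquad \forall x \in \R^n .
    \end{equation*}
\end{assumption}

\begin{assumption}[Poincar\'e under pinning]
\label{ass: pinning}
    For every $S \subset \{ 1, \dots, n \}$, every value of $x_S$ and every $f \in C_c^\infty(\R^n)$,
    \begin{equation*}
        \Var_S(f) \Le E_S[ \nabla f \cdot G_S \nabla f ] .
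    \end{equation*}
\end{assumption}

A constant on the right side can be absorbed in $H$, at the price of a larger $\Lambda$. By a cutoff, the inequality extends to the functions allowed in \eqref{eq: derivative}.

The last assumption is used in Section~\ref{sec: networks}. It allows any behavior on a compact set.

\begin{assumption}[bond]
\label{ass: bond}
    The function $W$ is smooth on $\R^k$, and its derivatives grow at most polynomially. For some $a \Ge 0$, the eigenvalues of $\nabla^2 W(r)$ lie between two positive multiples of $|r|^a$ for all large $|r|$.
\end{assumption}

Every nonconstant polynomial on $\R$ with an even degree and a positive leading coefficient qualifies, and so does the spring $( |r|^2 - 1 )^2$ on $\R^3$. The assumption is preserved under a change of the temperature.

\section{Main results}
\label{sec: results}

Table~\ref{tab: proofs} shows where each result is proved.

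\begin{table}[!htb]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{section} & \textbf{results} & \textbf{proofs} \\
\midrule
Section~\ref{sec: general} & Theorem~\ref{thm: main}, Corollaries~\ref{cor: affine} and~\ref{cor: box} & Appendix~\ref{app: general} \\
Section~\ref{sec: networks} & Theorems~\ref{thm: network} and~\ref{thm: lattice} & Appendix~\ref{app: networks} \\
Section~\ref{sec: critical} & Theorem~\ref{thm: critical} & Appendix~\ref{app: critical} \\
\bottomrule
\end{tabular}
\caption{Location of the proofs.}
\label{tab: proofs}
\end{table}

\subsection{Speedup without convexity}
\label{sec: general}

\begin{theorem}
\label{thm: main}
    Let Assumptions~\ref{ass: growth}, \ref{ass: smooth} and~\ref{ass: pinning} hold. Let $b$ and $\kappa b$ be the smallest and the largest eigenvalue of $H$, and let
    \begin{equation*}
        \mathcal E := ( 1 + \Lambda )^3 \exp\sqrt{2 \log(1 + \Lambda) \log\kappa} .
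    \end{equation*}
    Then $b \Le m \Le \Lambda b$, and every $\gamma > 0$ satisfies
    \begin{equation}
        \mathfrak C(\gamma) \Le 6 \mathcal E + \frac{2\gamma}{\sqrt b} , \qquad
        \mathbb V(\gamma) \Le \frac{16\gamma}{b} + \frac{144\, \mathcal E^2}{\gamma} .
        \label{eq: main}
    \end{equation}
    In particular, the damping rate $\gamma^* = 3 \mathcal E \sqrt b$ gives
    \begin{equation}
        \frac{2}{5\sqrt m} \Le \inf_{\gamma > 0} \tmix(\gamma) \Le \tmix(\gamma^*) \Le \frac{250\, \mathcal E}{\sqrt b} .
        \label{eq: main mixing}
    \end{equation}
\end{theorem}

Choose the units so that the largest eigenvalue of $H$ is $1$, and keep $\Lambda$ fixed. The overdamped relaxation time is then of the order $\kappa$, and so is the best bound that \eqref{eq: known} provides when $K$ is of the order $1$. Theorem~\ref{thm: main} gives $\kappa^{\frac12 + o(1)}$, and the exponent $\frac12$ is optimal. The conclusion persists if $\Lambda$ grows like $\kappa^{o(1)}$. The gain passes to the time averages, since by \cite[Corollary~4]{ye2026} their stationary mean-square error at the time $t$ is at most $\bigl( \frac1t + \frac{2}{\gamma t^2} \bigr) \mathbb V(\gamma)$ times the variance of the test function.

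The first application concerns targets that a linear change of variables would make easy to sample. The dynamics does not need to know this change of variables.

\begin{corollary}
\label{cor: affine}
    Let $\tilde U$ satisfy Assumption~\ref{ass: growth} and $-C_1 \Le \nabla^2 \tilde U \Le C_1$. Suppose that the normalized restriction of $e^{-\tilde U}$ to every affine subspace satisfies the Poincar\'e inequality with the constant $C_2$. Then, for every invertible matrix $A$, the conclusions of Theorem~\ref{thm: main} hold for $U(x) = \tilde U(Ax)$ with $H = A^\top A / C_2$ and $\Lambda = C_1 C_2$.
\end{corollary}

If $\tilde U$ is the sum of a function with the Hessian at least $I$ and a function of oscillation at most $h$, then one can take $C_2 = e^h$, by the Bakry--\'Emery criterion and the Holley--Stroock principle \cite{bakry2014}. If $e^{-\tilde U}$ is the convolution of the standard Gaussian density with a measure supported in a ball of radius $R$, then its restrictions have the same form, and one can take $C_1 = \max(1, R^2)$ and $C_2 = e^{4R^2}$ \cite{bardet2018}. Hence the speedup holds for every mixture of Gaussian distributions with a common covariance matrix whose means stay within a bounded Mahalanobis distance.

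The second application concerns lattice models. Let $H_0$ be the Dirichlet Laplacian of the box $\{ 1, \dots, L \}^d$, $L \Ge 2$.

\begin{corollary}
\label{cor: box}
    Let $U$ be a potential on $\R^{\{ 1, \dots, L \}^d}$ that satisfies Assumption~\ref{ass: growth}, the bounds $-C_1 H_0 \Le \nabla^2 U \Le C_1 H_0$ and Assumption~\ref{ass: pinning} with $H = H_0 / C_2$. Then, with constants that depend only on $d$, $C_1$ and $C_2$,
    \begin{equation*}
        m \asymp L^{-2} , \qquad
        c L \Le \inf_{\gamma > 0} \tmix(\gamma) \Le L \exp\bigl( C \sqrt{\log L} \bigr) .
    \end{equation*}
\end{corollary}

The bound of the Hessian holds for every gradient model $U(x) = \sum_{i \sim j} W( x_i - x_j )$ with $|W''| \Le C_1$ and any boundary values. For these models, the corollary says that Gaussian-type variance bounds, uniform in the boundary condition, already imply ballistic relaxation up to the factor $L^{o(1)}$.

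\subsection{Chains, networks and lattices}
\label{sec: networks}

A \emph{network} is a finite connected graph with directed edges $e = (e^-, e^+)$, called bonds, and with at least one anchored vertex. Each vertex $i$ has a position $x_i \in \R^k$. The positions of the anchors are prescribed, the other vertices are free, and
\begin{equation}
    U(x) = \sum_e W(r_e) , \qquad r_e := x_{e^+} - x_{e^-} .
    \label{eq: network}
\end{equation}
A \emph{strand} is a directed path whose interior vertices are free and have the degree $2$. The chain \eqref{eq: chain} is a single strand, and a polymer network consists of long strands joined at cross-links.

\begin{theorem}
\label{thm: network}
    Let $W$ satisfy Assumption~\ref{ass: bond}, and let $D \Ge 2$. There are $\ell_0$ and $C$, depending only on $W$ and $D$, with the following property. If a network has degrees at most $D$ and its bonds can be partitioned into strands of at least $\ell_0$ bonds, then
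    \begin{equation}
        \frac15 \Bigl( \frac\gamma m + \frac1\gamma \Bigr) \Le \tmix(\gamma) \Le C \Bigl( \frac\gamma m + \frac1\gamma \Bigr) , \qquad \forall \gamma > 0 .
        \label{eq: sharp}
    \end{equation}
    In particular, the chain \eqref{eq: chain} satisfies, for every $N \Ge 1$ and $\gamma > 0$,
    \begin{equation*}
        m \asymp N^{-2} , \qquad \tmix(\gamma) \asymp \gamma N^2 + \gamma^{-1} .
    \end{equation*}
\end{theorem}

There is no smallness condition on the nonconvexity of $W$, and its Hessian may be unbounded. For a polymer, $N^2$ is the classical Rouse time \cite{rouse1953}, which inertia thus reduces to $N$. The optimal damping rate has the order $\sqrt m$, and not the order $\sqrt{m + K}$ that minimizes the upper bound of \eqref{eq: known}.

A lattice has no long strands. In their place we use a high temperature. After a change of units, the bond potential at the inverse temperature $\beta$ is $W_\beta(r) := \beta W( r / \sqrt\beta )$. Its second derivative has the same range as $W''$, so $K$ does not become small with $\beta$.

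\begin{theorem}
\label{thm: lattice}
    Let $W$ satisfy Assumption~\ref{ass: bond} with $k = 1$ and $a = 0$, and let $D \Ge 2$. There is $\beta_0 > 0$, depending only on $W$ and $D$, such that every network with degrees at most $D$ and with the bond potential $W_\beta$, $\beta \Le \beta_0$, satisfies
    \begin{equation*}
        \frac{2\gamma}{m} \Le \mathbb V(\gamma) \Le \frac{2\gamma}{m} + \frac4\gamma , \qquad \forall \gamma > 0 .
    \end{equation*}
    Hence \eqref{eq: sharp} holds. Moreover, Assumptions~\ref{ass: smooth} and~\ref{ass: pinning} hold with a multiple of the Dirichlet Laplacian of the network as $H$, where the multiple and $\Lambda$ depend only on $W$ and $D$.
\end{theorem}

In a box of side $L$ in $\mathbb Z^d$, this gives $\tmix(\gamma) \asymp \gamma L^2 + \gamma^{-1}$.

\subsection{Absence of a speedup near a critical point}
\label{sec: critical}

In a network, the slow modes are slow because the interaction is invariant under translations. A mode can also be slow because the system is close to a phase transition. For $\delta \in (0,1]$, consider the Curie--Weiss model
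\begin{equation}
    U(x) = \sum_{i=1}^n W(x_i) - \frac{1}{2 ( 5 + \delta ) n} \Bigl( \sum_{i=1}^n x_i \Bigr)^2 , \qquad
    W(s) = \frac{s^2}{2} - \log\cosh 2s ,
    \label{eq: curie}
\end{equation}
which is critical at $\delta = 0$.

\begin{theorem}
\label{thm: critical}
    Let $\delta \in (0,1]$ and $n \Ge \delta^{-2}$. With universal constants, the potential \eqref{eq: curie} satisfies $-4 \Le \nabla^2 U \Le 1$, Assumption~\ref{ass: pinning} with $H = c \delta I$, and
    \begin{equation*}
        m \asymp \delta , \qquad \inf_{\gamma > 0} \tmix(\gamma) \asymp m^{-1} .
    \end{equation*}
\end{theorem}

The chain \eqref{eq: chain} can be built from the same double well $W$. The two systems then have bounded Hessians, and for $\delta = N^{-2}$ their overdamped relaxation times have the same order $N^2$. With inertia, the chain mixes in the time $N$, while the Curie--Weiss model still needs the time $N^2$.

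\section{Conclusion}
\label{sec: conclusion}

The square-root speedup of the underdamped Langevin dynamics does not require convexity. Up to a subpolynomial factor, it follows from a relative bound of the Hessian and from Poincar\'e inequalities under pinning. It holds without any loss for nonconvex chains, polymer networks and high-temperature lattices, and it fails near a mean-field critical point.

Three questions remain. We do not know whether the factor $\exp\sqrt{2 \log(1 + \Lambda) \log\kappa}$ in Theorem~\ref{thm: main} is necessary. For lattices of dimension at least $2$, we have verified Assumption~\ref{ass: pinning} only at high temperature. Finally, our estimates are in $L^2(\mu)$, so they control time averages and convergence from a warm start. A ballistic bound from a cold start would need an entropic version of the argument.

\subsection*{Declaration of AI use}
This paper was written by an AI system. Its proofs have not been refereed.

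\begin{thebibliography}{99}
\small
\bibitem{albritton2024} D. Albritton, S. Armstrong, J.-C. Mourrat and M. Novack. Variational methods for the kinetic Fokker--Planck equation. \emph{Anal. PDE} 17 (2024).
\bibitem{anari2020} N. Anari, K. Liu and S. Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. \emph{FOCS} (2020).
\bibitem{avena2018} L. Avena and A. Gaudilli\`ere. Two applications of random spanning forests. \emph{J. Theoret. Probab.} 31 (2018).
\bibitem{bakry2014} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{bardet2018} J.-B. Bardet, N. Gozlan, F. Malrieu and P.-A. Zitt. Functional inequalities for Gaussian convolutions of compactly supported measures: explicit bounds and dimension dependence. \emph{Bernoulli} 24 (2018).
\bibitem{bauerschmidt2019} R. Bauerschmidt and T. Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276 (2019).
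\bibitem{biskup2007} M. Biskup and R. Koteck\'y. Phase coexistence of gradient Gibbs states. \emph{Probab. Theory Related Fields} 139 (2007).
\bibitem{borell1974} C. Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12 (1974).
\bibitem{brascamp1976} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22 (1976).
\bibitem{brigati2025} G. Brigati and G. Stoltz. How to construct explicit decay rates for kinetic Fokker--Planck equations? \emph{SIAM J. Math. Anal.} 57 (2025).
\bibitem{cao2023} Y. Cao, J. Lu and L. Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. \emph{Arch. Ration. Mech. Anal.} 247 (2023).
\bibitem{caputo2003} P. Caputo. Uniform Poincar\'e inequalities for unbounded conservative spin systems: the non-interacting case. \emph{Stochastic Process. Appl.} 106 (2003).
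\bibitem{chen2022} Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS} (2022).
\bibitem{cotar2012} C. Cotar and J.-D. Deuschel. Decay of covariances, uniqueness of ergodic component and scaling limit for a class of $\nabla\phi$ systems with non-convex potential. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012).
\bibitem{cotar2009} C. Cotar, J.-D. Deuschel and S. M\"uller. Strict convexity of the free energy for a class of non-convex gradient models. \emph{Comm. Math. Phys.} 286 (2009).
\bibitem{dietert2022} H. Dietert, F. H\'erau, H. Hutridurga and C. Mouhot. Quantitative geometric control in linear kinetic theory. Preprint (2022).
\bibitem{dolbeault2015} J. Dolbeault, C. Mouhot and C. Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem{du2026} H. Du, Q. Feng and L. Zhu. Sharp hypocoercive convergence estimates for underdamped Langevin dynamics with specular reflection. arXiv:2608.17022.
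\bibitem{eberle2019} A. Eberle, A. Guillin and R. Zimmer. Couplings and quantitative contraction rates for Langevin dynamics. \emph{Ann. Probab.} 47 (2019).
\bibitem{eberle2024} A. Eberle and F. L\"orler. Non-reversible lifts of reversible diffusion processes and relaxation times. \emph{Probab. Theory Related Fields} (2024).
\bibitem{eberle2024b} A. Eberle and F. L\"orler. Space-time divergence lemmas and optimal non-reversible lifts of diffusions on Riemannian manifolds with boundary. Preprint (2024).
\bibitem{eberle2026} A. Eberle and F. L\"orler. Relaxation times of non-reversible Markov processes. arXiv:2607.10801.
\bibitem{fan2026} Z. Fan, B. Li and J. Lu. Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method. arXiv:2604.10068.
\bibitem{grunewald2009} N. Grunewald, F. Otto, C. Villani and M. G. Westdickenberg. A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009).
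\bibitem{herau2008} F. H\'erau, M. Hitrik and J. Sj\"ostrand. Tunnel effect for Kramers--Fokker--Planck type operators. \emph{Ann. Henri Poincar\'e} 9 (2008).
\bibitem{landim2002} C. Landim, G. Panizo and H.-T.\ Yau. Spectral gap and logarithmic Sobolev inequality for unbounded conservative spin systems. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 38 (2002).
\bibitem{lee2025} S. Lee, M. Ramil and I. Seo. Eyring--Kramers law for the underdamped Langevin process. arXiv:2503.12610.
\bibitem{li2026} B. Li and J. Lu. Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics. arXiv:2605.25083.
\bibitem{lu2026} J. Lu. A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. arXiv:2605.01933.
\bibitem{luscher2011} M. L\"uscher and S. Schaefer. Non-renormalizability of the HMC algorithm. \emph{J. High Energy Phys.} (2011).
\bibitem{menz2013} G. Menz and F. Otto. Uniform logarithmic Sobolev inequalities for conservative spin systems with super-quadratic single-site potential. \emph{Ann. Probab.} 41 (2013).
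\bibitem{mutny2020} M. Mutn\'y, M. Derezi\'nski and A. Krause. Convergence analysis of block coordinate algorithms with determinantal sampling. \emph{AISTATS} (2020).
\bibitem{rouse1953} P. E. Rouse. A theory of the linear viscoelastic properties of dilute solutions of coiling polymers. \emph{J. Chem. Phys.} 21 (1953).
\bibitem{villani2009} C. Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202 (2009).
\bibitem{ye2026} X. Ye, Y. Wang and Z. Zhang. Asymptotic variance and quantitative central limit theorem for underdamped Langevin dynamics on Riemannian manifolds. arXiv:2611.40263.
\bibitem{zhang2007} Z. Zhang. Inequalities for characteristic functions involving Fisher information. \emph{C. R. Math. Acad. Sci. Paris} 344 (2007).
\end{thebibliography}

\appendix

\section{Proofs for the speedup without convexity}
\label{app: general}

We prove Theorem~\ref{thm: main} and its corollaries. Lemmas~\ref{lem: reduction} and~\ref{lem: divergence} do not use Assumptions~\ref{ass: smooth} and~\ref{ass: pinning}, and they are applied again in Appendix~\ref{app: networks}.

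\subsection{Reduction to the Lions inequality}

\begin{lemma}
\label{lem: reduction}
    Under Assumption~\ref{ass: growth}, $\mathbb V(\gamma) \Le \frac2\gamma \mathfrak C(\gamma)^2$ for every $\gamma > 0$.
\end{lemma}

\begin{proof}
    Let $\phi$ be the Poisson solution of a centered $f \in L^2(\bar\mu)$, and let $w$ be a smooth field of the position with compact support. With $\psi := v \cdot w$ and $F := (\nabla w) v$,
    \begin{equation*}
        \mathcal A\psi = ( v \cdot F - \nabla_v \cdot F ) - \nabla^* w , \qquad \nabla_v\psi = w , \qquad \mu( f \psi ) = 0 .
    \end{equation*}
    Hence \eqref{eq: weak} and \eqref{eq: adjoint} give
    \begin{equation*}
        \mu( \langle\phi\rangle \nabla^* w ) = \mu\bigl( \nabla_v\phi \cdot ( (\nabla w) v + \gamma w ) \bigr) \Le \norm{\nabla_v\phi}\, \norm{w}_\gamma ,
    \end{equation*}
    where we integrated $|(\nabla w) v + \gamma w|^2$ over the Gaussian velocity. By density, $\mathfrak N_\gamma( \langle\phi\rangle ) \Le \norm{\nabla_v\phi}$. Then \eqref{eq: energy} gives $\gamma \norm{\nabla_v\phi}^2 = \mu( f \langle\phi\rangle ) \Le \mathfrak C(\gamma) \norm{f} \norm{\nabla_v\phi}$, that is, $\sigma_f^2 \Le \frac2\gamma \mathfrak C(\gamma)^2 \norm{f}^2$.
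\end{proof}

\subsection{Preconditioned divergence equation}

\begin{lemma}
\label{lem: divergence}
    Let $U$ be any smooth potential with a Hessian bounded from below and a positive spectral gap, and let $M$ be a positive definite matrix. Let $g \in L^2(\bar\mu)$ be centered, with $\mu( g h ) \Le s \norm{M^{-\frac12} \nabla h}$ for some $s \Ge 0$ and all $h \in C_c^\infty(\R^n)$. Then there is $\xi \in \mathcal D$ with
    \begin{equation}
        \nabla^* \xi = g , \qquad
        \norm{M^{\frac12} \xi} \Le s , \qquad
        \norm{M^{\frac12} (\nabla\xi) M^{-\frac12}}^2 + \mu( \xi \cdot \nabla^2 U\, \xi ) \Le \norm{g}^2 .
        \label{eq: divergence}
    \end{equation}
\end{lemma}

\begin{proof}
    The change of variables $x \mapsto M^{\frac12} x$ reduces the claim to $M = I$. Let $u := ( -\bar{\mathcal L} )^{-1} g$ and $\xi := \nabla u$. Since $\bar{\mathcal L}$ is essentially self-adjoint on $C_c^\infty(\R^n)$ \cite{bakry2014}, there are $u_j \in C_c^\infty(\R^n)$ with $u_j \to u$ and $\bar{\mathcal L} u_j \to \bar{\mathcal L} u$ in $L^2(\bar\mu)$, and then $\nabla u_j \to \nabla u$. The integrated Bochner formula is
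    \begin{equation}
        \norm{\nabla^2 h}^2 + \mu( \nabla h \cdot \nabla^2 U\, \nabla h ) = \norm{\bar{\mathcal L} h}^2 , \qquad h \in C_c^\infty(\R^n) .
        \label{eq: bochner}
    \end{equation}
    Applied to $u_i - u_j$, it shows that $\nabla^2 u_j$ converges. Applied to $u_j$, together with Fatou's lemma and the lower bound of the Hessian, it gives the last inequality of \eqref{eq: divergence}. Finally, $\norm{\nabla u}^2 = \mu( g u ) \Le s \norm{\nabla u}$.
\end{proof}

\subsection{Conditional expectation of a field}

For the rest of this appendix, Assumptions~\ref{ass: growth}, \ref{ass: smooth} and~\ref{ass: pinning} hold. The operator $E_S$ acts on a field componentwise. The next lemma shows that it commutes with $\nabla^*$ up to a bounded error with zero conditional mean.

\begin{lemma}
\label{lem: conditioning}
    For every pinned set $S$ and every $\eta \in \R^n$,
    \begin{equation}
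        \Var_S( \eta \cdot \nabla U ) \Le \Lambda^2 |H^{\frac12} \eta|^2 .
        \label{eq: force}
    \end{equation}
    If $\xi \in \mathcal D$, then $E_S\xi \in \mathcal D$, and $z_S := \nabla^* \xi - \nabla^* E_S\xi$ satisfies
    \begin{equation}
        E_S z_S = 0 , \qquad \norm{z_S} \Le \norm{\nabla^* \xi} + \Lambda \norm{H^{\frac12} \xi} .
        \label{eq: commutator}
    \end{equation}
\end{lemma}

\begin{proof}
    Assumption~\ref{ass: pinning} and $G_S \Le H^{-1}$ bound the left side of \eqref{eq: force} by $E_S |H^{-\frac12} \nabla^2 U \eta|^2$. By Assumption~\ref{ass: smooth}, the matrix $H^{-\frac12} \nabla^2 U H^{-\frac12}$ has the operator norm at most $\Lambda$, which proves \eqref{eq: force}.

    By \eqref{eq: derivative} and \eqref{eq: force}, $E_S$ is bounded on the Sobolev space $H^1(\bar\mu)$, and the first identity of \eqref{eq: derivative} extends to this space. Applying it to each component of $\xi$ gives $\dv E_S\xi = E_S \dv\xi - \sum_i \Cov_S( \xi_i , \partial_i U )$, and therefore
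    \begin{equation*}
        z_S = ( \nabla^* \xi - E_S \nabla^* \xi ) - ( E_S\xi ) \cdot ( \nabla U - E_S \nabla U ) .
    \end{equation*}
    Both terms have zero conditional mean. The first has the norm at most $\norm{\nabla^* \xi}$. By \eqref{eq: force} with $\eta = E_S\xi$, which is constant given $x_S$, the second has the norm at most $\Lambda \norm{H^{\frac12} E_S\xi} \Le \Lambda \norm{H^{\frac12} \xi}$.
\end{proof}

\subsection{Smoothing by random pinning}

For $q \Ge 0$, let $\mathbb E_q$ be the expectation over a random set $S$ with the distribution
\begin{equation*}
    \mathbb P_q(S) := \frac{q^{|S|} \det H_{S^c}}{\det( qI + H )} .
\end{equation*}
These numbers sum to $1$ by the expansion of a determinant in principal minors, and $\mathbb P_0$ is concentrated on the empty set. On average, pinning at $S$ has the effect of adding a mass $q$ to $H$.

\begin{lemma}
\label{lem: pinning}
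    For every $q \Ge 0$,
    \begin{equation}
        \mathbb E_q G_S = ( qI + H )^{-1} .
        \label{eq: mean green}
    \end{equation}
    Moreover, let $0 \Le q' \Le q$ and $M := q' I + H$. Then every $f \in H^1(\bar\mu)$ satisfies
    \begin{equation}
        \norm{\nabla\, \mathbb E_q E_S f} \Le \sqrt{2q}\, \norm{M^{-\frac12} \nabla f} + \Lambda \sqrt q\, \norm{f} .
        \label{eq: smoothing}
    \end{equation}
\end{lemma}

\begin{proof}
    In the identity $\det( qI + H ) = \sum_S q^{|S|} \det H_{S^c}$, replace $H$ by $H + s \zeta \zeta^\top$ and differentiate at $s = 0$. This gives \eqref{eq: mean green}.

    Let $P_S := I - G_S H$. The vector $P_S\zeta$ equals $\zeta$ on $S$, and it is the $H$-harmonic extension of $\zeta_S$. We claim that
    \begin{equation}
        \mathbb E_q |H^{\frac12} P_S\zeta|^2 \Le q |\zeta|^2 , \qquad
        \mathbb E_q |P_S\zeta|^2 \Le |\zeta|^2 .
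        \label{eq: extension}
    \end{equation}
    Since $G_S H G_S = G_S$, we have $P_S^\top H P_S = H - H G_S H$. By \eqref{eq: mean green}, its expectation is $q H ( qI + H )^{-1} \Le qI$, which proves the first bound. For the second bound, $H_{S^c}$ is positive definite with nonpositive off-diagonal entries, so $G_S$ has nonnegative entries. The columns of $P_S$ indexed by $S^c$ vanish, and its other entries are nonnegative, since the off-diagonal entries of $H$ are nonpositive. With the vector $\mathbf 1$ of ones, $H \mathbf 1 \Ge 0$ gives $P_S \mathbf 1 \Le \mathbf 1$ entrywise. By Jensen's inequality,
    \begin{equation*}
        |P_S\zeta|^2 \Le \sum_{i,j} ( P_S )_{ij}\, \zeta_j^2 .
    \end{equation*}
    The matrix $\mathbb E_q P_S = q ( qI + H )^{-1}$ is symmetric, so its column sums are also at most $1$. This proves \eqref{eq: extension}, and it follows that $\mathbb E_q |M^{\frac12} P_S\zeta|^2 \Le 2q |\zeta|^2$.

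    To prove \eqref{eq: smoothing}, it suffices to take $f \in C_c^\infty(\R^n)$. Since $\nabla E_S f$ is supported in $S$, we have $\zeta \cdot \nabla E_S f = P_S\zeta \cdot \nabla E_S f$. Then \eqref{eq: derivative} and \eqref{eq: force} with $\eta = P_S\zeta$ give
    \begin{equation*}
        | \zeta \cdot \nabla E_S f | \Le |M^{\frac12} P_S\zeta| \bigl( E_S |M^{-\frac12} \nabla f|^2 \bigr)^{\frac12} + \Lambda |H^{\frac12} P_S\zeta| \bigl( E_S f^2 \bigr)^{\frac12} .
    \end{equation*}
    Average over $S$, apply the Cauchy--Schwarz inequality and take the supremum over the unit vectors $\zeta$. At every point $x$, this yields
    \begin{equation*}
        | \nabla\, \mathbb E_q E_S f | \Le \sqrt{2q}\, \bigl( \mathbb E_q E_S |M^{-\frac12} \nabla f|^2 \bigr)^{\frac12} + \Lambda \sqrt q\, \bigl( \mathbb E_q E_S f^2 \bigr)^{\frac12} .
    \end{equation*}
    Taking the norm in $L^2(\bar\mu)$ gives \eqref{eq: smoothing}.
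\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

We first compare $m$ and $b$. Assumption~\ref{ass: pinning} with $S = \emptyset$ gives $m \Ge b$. Let $\eta$ be a unit eigenvector of $H$ with the eigenvalue $b$. Integration by parts gives $\Cov( \eta \cdot x , \eta \cdot \nabla U ) = 1$ and $\norm{\eta \cdot \nabla U}^2 = \mu( \eta \cdot \nabla^2 U \eta ) \Le \Lambda b$. Since $\Var( \eta \cdot x ) \Le 1/m$, we obtain $m \Le \Lambda b$. In particular, $\Lambda \Ge 1$.

Fix $u \in L^2(\bar\mu)$ and write $\mathfrak N := \mathfrak N_\gamma(u)$. We measure the part of $u$ that lives on the scales finer than $q^{-\frac12}$ by
\begin{equation*}
    \mathfrak e(q) := \bigl( \mathbb E_q \norm{u - E_S u}^2 \bigr)^{\frac12} , \qquad \text{so that} \qquad \mathfrak e(0) = \norm{u - \mu(u)} .
\end{equation*}

\begin{lemma}
\label{lem: recursion}
    If $0 \Le q' \Le q$, then
    \begin{equation}
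        \mathfrak e(q') \Le ( 1 + \Lambda )\, \mathfrak e(q) + \frac{3 \Lambda \sqrt q + \gamma}{\sqrt{q' + b}}\, \mathfrak N .
        \label{eq: recursion}
    \end{equation}
    If $q' + b \Ge \kappa b$, then
    \begin{equation}
        \mathfrak e(q') \Le \Bigl( 2 \sqrt\Lambda + \frac{\gamma}{\sqrt{q' + b}} \Bigr) \mathfrak N .
        \label{eq: base}
    \end{equation}
\end{lemma}

\begin{proof}
    Write $s := \mathfrak e(q')$ and $M := q' I + H$, and let $g := \mathbb E_{q'} ( u - E_S u )$. Then $g$ is centered, $\mu( u g ) = s^2$ and $\norm{g} \Le s$. For $h \in C_c^\infty(\R^n)$, Assumption~\ref{ass: pinning} and \eqref{eq: mean green} give
    \begin{equation*}
        \mu( g h ) = \mathbb E_{q'}\, \mu\bigl( ( u - E_S u ) ( h - E_S h ) \bigr) \Le s \bigl( \mathbb E_{q'}\, \mu( \nabla h \cdot G_S \nabla h ) \bigr)^{\frac12} = s \norm{M^{-\frac12} \nabla h} .
    \end{equation*}
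    Since $\nabla^2 U \Ge -\Lambda M$, Lemma~\ref{lem: divergence} provides $\xi \in \mathcal D$ with $\nabla^* \xi = g$ and
    \begin{equation}
        \norm{M^{\frac12} \xi} \Le s , \qquad
        \norm{M^{\frac12} (\nabla\xi) M^{-\frac12}} \Le \sqrt{1 + \Lambda}\, s .
        \label{eq: field}
    \end{equation}
    The smallest eigenvalue of $M$ is $q' + b$, so
    \begin{equation}
        \norm{\xi} \Le \frac{s}{\sqrt{q' + b}} , \qquad
        \norm{(\nabla\xi) M^{-\frac12}} \Le \frac{\sqrt{1 + \Lambda}\, s}{\sqrt{q' + b}} .
        \label{eq: field plain}
    \end{equation}

    If $q' + b \Ge \kappa b$, then $M$ has the condition number at most $2$, and \eqref{eq: field} gives $\norm{\nabla\xi} \Le 2 \sqrt\Lambda\, s$. Hence $s^2 = \mu( u \nabla^* \xi ) \Le \mathfrak N \norm{\xi}_\gamma$ proves \eqref{eq: base}.

    To prove \eqref{eq: recursion}, let $w := \mathbb E_q E_S \xi$, which belongs to $\mathcal D$ by Lemma~\ref{lem: conditioning}. We have $\norm{w} \Le \norm{\xi}$. Applying \eqref{eq: smoothing} to each component of $\xi$ and using \eqref{eq: field plain}, we get
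    \begin{equation*}
        \norm{\nabla w} \Le \sqrt{2q}\, \norm{(\nabla\xi) M^{-\frac12}} + \Lambda \sqrt q\, \norm{\xi} \Le \frac{3 \Lambda \sqrt q}{\sqrt{q' + b}}\, s .
    \end{equation*}
    The functions $z_S = g - \nabla^* E_S\xi$ satisfy $E_S z_S = 0$ and $\norm{z_S} \Le ( 1 + \Lambda ) s$, by \eqref{eq: commutator}, \eqref{eq: field} and $H \Le M$. Therefore
    \begin{equation*}
        s^2 = \mu( u g ) = \mu( u \nabla^* w ) + \mathbb E_q\, \mu\bigl( ( u - E_S u ) z_S \bigr) \Le \mathfrak N \norm{w}_\gamma + ( 1 + \Lambda )\, \mathfrak e(q)\, s .
    \end{equation*}
    Inserting the bounds of $\norm{\nabla w}$ and $\norm{w}$ gives \eqref{eq: recursion}.
\end{proof}

Each use of \eqref{eq: recursion} multiplies the earlier error by $1 + \Lambda$, however far apart the two scales are. We therefore take few, widely separated scales.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
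    Set
    \begin{equation*}
        \tau := \sqrt{\tfrac12 \log(1 + \Lambda) \log\kappa} , \qquad
        \rho := 4 ( 1 + \Lambda )^2 e^{2\tau} , \qquad
        q_j := b ( \rho^j - 1 ) ,
    \end{equation*}
    and let $p$ be the smallest nonnegative integer with $\rho^p \Ge \kappa$. By \eqref{eq: recursion} and \eqref{eq: base},
    \begin{align*}
        \mathfrak e(q_j) & \Le ( 1 + \Lambda )\, \mathfrak e(q_{j+1}) + \bigl( 3 \Lambda \sqrt\rho + \gamma b^{-\frac12} \rho^{-\frac j2} \bigr) \mathfrak N , \qquad 0 \Le j < p , \\
        \mathfrak e(q_p) & \Le \bigl( 3 \Lambda \sqrt\rho + \gamma b^{-\frac12} \rho^{-\frac p2} \bigr) \mathfrak N .
    \end{align*}
    Since $q_0 = 0$ and $( 1 + \Lambda ) \rho^{-\frac12} \Le \frac12$, iterating these bounds gives
    \begin{equation*}
        \norm{u - \mu(u)} \Le \sum_{j=0}^p ( 1 + \Lambda )^j \bigl( 3 \Lambda \sqrt\rho + \gamma b^{-\frac12} \rho^{-\frac j2} \bigr) \mathfrak N \Le \Bigl( 3 \sqrt\rho\, ( 1 + \Lambda )^{p+1} + \frac{2\gamma}{\sqrt b} \Bigr) \mathfrak N .
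    \end{equation*}
    If $\kappa > 1$, then $p \Le 1 + \frac{\log\kappa}{2\tau}$, so $( 1 + \Lambda )^p \Le ( 1 + \Lambda ) e^\tau$. The same bound holds for $\kappa = 1$, when $p = 0$. Hence $3 \sqrt\rho\, ( 1 + \Lambda )^{p+1} \Le 6 ( 1 + \Lambda )^3 e^{2\tau} = 6 \mathcal E$, which is the bound of $\mathfrak C(\gamma)$ in \eqref{eq: main}. Lemma~\ref{lem: reduction} gives the bound of $\mathbb V(\gamma)$.

    For $\gamma^* = 3 \mathcal E \sqrt b$, we get $\mathbb V(\gamma^*) \Le 96\, \mathcal E / \sqrt b$. As $\mathcal E \Ge 8$, the last bound of \eqref{eq: quoted} gives the upper bound of \eqref{eq: main mixing}. The lower bound follows by minimizing the left side of \eqref{eq: known}.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor: affine} and~\ref{cor: box}}

\begin{proof}[Proof of Corollary~\ref{cor: affine}]
    The dynamics is equivariant under rotations, so we may assume that $A^\top A$ is diagonal. Then $H$ is a reference matrix, and Assumption~\ref{ass: smooth} holds with $\Lambda = C_1 C_2$. Assumption~\ref{ass: growth} holds, since for a bounded Hessian its last condition means $|\nabla U| \to \infty$. Given $x_S$, the variable $Ax$ has the distribution $e^{-\tilde U}$ restricted to an affine subspace. The squared gradient of $f$ along this subspace is $\nabla f \cdot G_S \nabla f / C_2$. So the Poincar\'e inequality on the subspace is Assumption~\ref{ass: pinning}.
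\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: box}]
    The smallest eigenvalue of $H_0$ has the order $L^{-2}$, and the largest is at most $4d$. Apply Theorem~\ref{thm: main} with $\Lambda = C_1 C_2$, $b \asymp L^{-2}$ and $\kappa \Le C L^2$.
\end{proof}

\section{Proofs for chains, networks and lattices}
\label{app: networks}

We prove Theorems~\ref{thm: network} and~\ref{thm: lattice}. Their lower bounds are contained in \eqref{eq: known} and \eqref{eq: quoted}. For their upper bounds, we show that $\mathfrak C(\gamma)^2 \Le C ( 1 + \gamma^2 / m )$ and apply Lemma~\ref{lem: reduction} and \eqref{eq: quoted}.

Under Assumption~\ref{ass: bond}, with $\omega(r) := ( 1 + |r| )^a$, we can write
\begin{equation}
    W = W^0 + W^1 , \qquad
    c\, \omega(r) I \Le \nabla^2 W^0(r) \Le C \omega(r) I , \qquad
    \nabla W^1 \text{ has compact support} .
    \label{eq: splitting}
\end{equation}
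Indeed, let $\nabla^2 W \Ge c_0 |r|^a I$ outside a ball of radius $R \Ge 1$, and take $W^0 = W + \chi(|r|)$. Here $\chi' \Ge 0$ is smooth with compact support, equals a large multiple of the identity function on $[0,R]$, and satisfies $\chi'' \Ge -c_0/2$. In particular, $W^1$ is bounded.

Since every vertex is connected to an anchor, the potential \eqref{eq: network} satisfies $x \cdot \nabla U \Ge c' |x|^{a+2} - C'$ and $|\Delta U| \Le C' ( 1 + |x| )^a$, with constants that depend on the network. So Assumption~\ref{ass: growth} holds. Moreover, $\nabla^2 U \Ge -K$ with a constant $K$ that depends only on $W$ and $D$.

\subsection{Two scales}

If one step of coarse-graining makes the potential convex, no iteration over the scales is needed.

\begin{lemma}
\label{lem: two scales}
    Let Assumption~\ref{ass: growth} hold with $\nabla^2 U \Ge -K$, $K \Ge 0$. Let $S$ be a pinned set, and let $J \colon \R^S \to \R^n$ be a linear map with $( J\zeta )_S = \zeta$. Suppose that, for some $m_0, \theta > 0$ and for all $x_S$, $f \in C_c^\infty(\R^n)$ and $\zeta \in \R^S$,
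    \begin{equation}
        \Var_S(f) \Le \frac{1}{m_0} E_S |\nabla f|^2 , \qquad
        E_S[ J\zeta \cdot \nabla^2 U\, J\zeta ] \Le ( 1 + \theta^2 )\, \zeta \cdot \nabla^2 U_S\, \zeta .
        \label{eq: two scales}
    \end{equation}
    Then, with the operator norm $|J|$,
    \begin{equation*}
        \mathfrak C(\gamma) \Le \Bigl( |J| + ( 1 + \theta ) \sqrt{1 + K / m_0} \Bigr) \sqrt{1 + \gamma^2 / m} .
    \end{equation*}
\end{lemma}

\begin{proof}
    The two identities of \eqref{eq: derivative} with $\eta = J\zeta$ give
    \begin{equation*}
        \zeta \cdot \nabla^2 U_S\, \zeta = E_S[ J\zeta \cdot \nabla^2 U\, J\zeta ] - \Var_S( J\zeta \cdot \nabla U ) .
    \end{equation*}
    Hence \eqref{eq: two scales} implies
    \begin{equation}
        \Var_S( J\zeta \cdot \nabla U ) \Le \theta^2\, \zeta \cdot \nabla^2 U_S\, \zeta ,
        \label{eq: coarse force}
    \end{equation}
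    and in particular $U_S$ is convex. The marginal distribution of $x_S$ has a spectral gap at least $m$.

    Let $g \in L^2(\bar\mu)$ be centered. Lemma~\ref{lem: divergence}, applied to the marginal distribution with $M = I$, gives a field $\xi(x_S)$ with values in $\R^S$ such that
    \begin{equation*}
        -\dv\xi + \nabla U_S \cdot \xi = E_S g , \qquad
        \norm{\xi}^2 \Le \frac{\norm{g}^2}{m} , \qquad
        \norm{\nabla\xi}^2 + \mu( \xi \cdot \nabla^2 U_S\, \xi ) \Le \norm{g}^2 .
    \end{equation*}
    The field $w^0 := J\xi$ satisfies $\norm{w^0}_\gamma \Le |J| \sqrt{1 + \gamma^2 / m}\, \norm{g}$. Since $\dv w^0 = \dv\xi$, \eqref{eq: derivative} gives
    \begin{equation*}
        z := g - \nabla^* w^0 = ( g - E_S g ) - J\xi \cdot ( \nabla U - E_S \nabla U ) .
    \end{equation*}
    Thus $E_S z = 0$, and $\norm{z} \Le ( 1 + \theta ) \norm{g}$ by \eqref{eq: coarse force}. In particular, $w^0 \in \mathcal D$.

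    The conditional and the unconditional Poincar\'e inequalities give $\mu( z h ) \Le \max( m_0, m )^{-\frac12} \norm{z} \norm{\nabla h}$. Lemma~\ref{lem: divergence} for $\bar\mu$ with $M = I$ now provides $w^1 \in \mathcal D$ with
    \begin{equation*}
        \nabla^* w^1 = z , \qquad
        \norm{w^1}^2 \Le \frac{\norm{z}^2}{m} , \qquad
        \norm{\nabla w^1}^2 \Le \Bigl( 1 + \frac{K}{m_0} \Bigr) \norm{z}^2 .
    \end{equation*}
    The field $w^0 + w^1$ solves $\nabla^* w = g$ with the required bound.
\end{proof}

\subsection{Convexity of a long segment}

Let $p \propto e^{-W}$ be the probability density of one bond, and let $W^{(\ell)} := -\log p^{*\ell}$ be the effective potential of $\ell$ consecutive bonds.

\begin{lemma}
\label{lem: convex}
    Under Assumption~\ref{ass: bond}, there are $\ell_0$ and $c > 0$ such that
    \begin{equation*}
        \nabla^2 W^{(\ell)}(y) \Ge \frac c\ell\, \omega\Bigl( \frac y\ell \Bigr) I , \qquad \forall \ell \Ge \ell_0 , \quad y \in \R^k .
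    \end{equation*}
\end{lemma}

\begin{proof}
    For $\sigma \in \R^k$, let $p_\sigma \propto e^{\sigma \cdot r - W(r)}$, with the mean $\bar r$ and the covariance matrix $\Sigma$. All constants below are independent of $\sigma$. By \eqref{eq: splitting}, $p_\sigma$ lies between two constant multiples of the strongly log-concave density $p_\sigma^0 \propto e^{\sigma \cdot r - W^0(r)}$. Hence the centered moments of both densities are bounded, their means are within a bounded distance, and their covariance matrices are comparable. Since $\omega(r)^{\pm1} \Le \omega(\bar r)^{\pm1} \omega( r - \bar r )$, the means of $\omega^{\pm1}$ under both densities are at most $C \omega(\bar r)^{\pm1}$. The Brascamp--Lieb inequality \cite{brascamp1976} for $p_\sigma^0$ then gives
    \begin{equation}
        \Sigma \Le C \omega(\bar r)^{-1} I .
        \label{eq: covariance}
    \end{equation}
    The Fisher information matrix of $p_\sigma$ is the mean of $\nabla^2 W$, which is at most $C \omega(\bar r) I$. So the standardized variable $Y := \Sigma^{-\frac12} ( r - \bar r )$ has a bounded Fisher information. It also has a bounded third moment, because the third moment of a linear function under the log-concave density $p_\sigma^0$ is controlled by its second moment \cite{borell1974}.

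    Let $\varphi$ be the characteristic function of $Y$. Following \cite{zhang2007}, for $t \in \R^k$ choose $\alpha$ with $|\varphi(t)| = \mathbb E \cos( t \cdot Y + \alpha )$. An integration by parts and the bound of the Fisher information give
    \begin{equation*}
        |t|\, |\varphi(t)| \Le C \bigl( \mathbb E \sin^2( t \cdot Y + \alpha ) \bigr)^{\frac12} \Le C \bigl( 1 - |\varphi(t)|^2 \bigr)^{\frac12} ,
    \end{equation*}
    that is, $|\varphi(t)|^2 \Le ( 1 + c |t|^2 )^{-1}$. Let $f_\ell$ be the density of the sum of $\ell$ independent copies of $Y$, divided by $\sqrt\ell$. Its Fourier transform $\varphi( t / \sqrt\ell )^\ell$ converges to $e^{-|t|^2 / 2}$, uniformly in $\sigma$ by the bound of the third moment. It is dominated by $( 1 + c |t|^2 / \ell )^{-\ell/2}$, which is nonincreasing in $\ell$ and is integrable against $1 + |t|^2$ for $\ell \Ge k + 3$. By Fourier inversion, $f_\ell$ and its first two derivatives at $0$ converge to their Gaussian values, uniformly in $\sigma$. Hence $-\nabla^2 \log f_\ell(0) \Ge \frac12 I$ for all $\sigma$ and all $\ell \Ge \ell_0$.

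    Given $y$, choose $\sigma$ with $\bar r = y / \ell$. This is possible because $p$ is positive and has all exponential moments. The function $\log p_\sigma^{*\ell} - \log p^{*\ell}$ is affine, so
    \begin{equation*}
        \nabla^2 W^{(\ell)}(y) = \frac1\ell\, \Sigma^{-\frac12} \bigl( -\nabla^2 \log f_\ell(0) \bigr) \Sigma^{-\frac12} \Ge \frac{1}{2\ell} \Sigma^{-1} ,
    \end{equation*}
    and \eqref{eq: covariance} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: network}}

\begin{proof}[Proof of Theorem~\ref{thm: network}]
    Take $\ell_0$ from Lemma~\ref{lem: convex}. Cut each strand into segments $s$, with the lengths $\ell_s \in [ \ell_0, 2\ell_0 )$ and the endpoints $s^-$ and $s^+$. Let $S$ consist of the coordinates of the free endpoints, and let $y_s := x_{s^+} - x_{s^-}$. Given $x_S$, the segments are independent, and
    \begin{equation*}
        U_S = \sum_s W^{(\ell_s)}( y_s ) + \text{constant} .
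    \end{equation*}

    By \eqref{eq: splitting}, the conditional potential of the interior of a segment is the sum of a function with the Hessian at least $c \ell_0^{-2} I$ and a function of oscillation at most $C \ell_0$. The Holley--Stroock principle and tensorization \cite{bakry2014} give the first condition of \eqref{eq: two scales}, with $m_0$ depending only on $W$. The same decomposition bounds the centered conditional moments of each bond. The bonds of a segment are conditionally exchangeable, so each has the conditional mean $y_s / \ell_s$. Therefore
    \begin{equation}
        E_S \nabla^2 W(r_e) \Le C\, \omega( y_s / \ell_s ) I , \qquad e \in s .
        \label{eq: bond hessian}
    \end{equation}

    Extend $\zeta \in \R^S$ by $0$ at the anchors, and let $J\zeta$ be its linear interpolation along each segment. Then $|J|^2 \Le 1 + D \ell_0$. With $\zeta_s := \zeta_{s^+} - \zeta_{s^-}$, the bound \eqref{eq: bond hessian} and Lemma~\ref{lem: convex} give
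    \begin{equation*}
        E_S[ J\zeta \cdot \nabla^2 U\, J\zeta ] \Le C \sum_s \frac{\omega( y_s / \ell_s )}{\ell_s} |\zeta_s|^2 \Le C \sum_s \zeta_s \cdot \nabla^2 W^{(\ell_s)}( y_s )\, \zeta_s = C\, \zeta \cdot \nabla^2 U_S\, \zeta .
    \end{equation*}
    This is the second condition of \eqref{eq: two scales}. Lemma~\ref{lem: two scales} gives $\mathfrak C(\gamma)^2 \Le C ( 1 + \gamma^2 / m )$, and \eqref{eq: sharp} follows.

    For the chain \eqref{eq: chain}, the bonds $r_j$ are independent with the density $p$, which satisfies a Poincar\'e inequality by \eqref{eq: splitting}. Since $\nabla_{r_j} = \sum_{i \Ge j} \nabla_{x_i}$, tensorization gives $\Var(f) \Le C N^2 \norm{\nabla f}^2$. The first coordinate of $\sum_i x_i$ has a variance of the order $N^3$ and the squared gradient $N$. Hence $m \asymp N^{-2}$. The estimate of $\tmix(\gamma)$ follows from \eqref{eq: sharp} for $N \Ge \ell_0$, and from \eqref{eq: known} for the finitely many smaller $N$.
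\end{proof}

\subsection{Proof of Theorem~\ref{thm: lattice}}

\begin{proof}[Proof of Theorem~\ref{thm: lattice}]
    Rescaling \eqref{eq: splitting} gives $W_\beta = W_\beta^0 + W_\beta^1$ with $c_0 \Le ( W_\beta^0 )'' \Le C$ and $|( W_\beta^1 )'| \Le C \sqrt\beta$. Assume $\beta \Le 1$, and let $U^0 := \sum_e W_\beta^0(r_e)$. For $h \in C_c^\infty(\R^n)$, set $F_e := \partial_{e^+} h - \partial_{e^-} h$, where a derivative at an anchor is $0$. Bonds between two anchors play no role. The Bochner formula \eqref{eq: bochner} gives
    \begin{equation}
        \norm{\bar{\mathcal L} h}^2 \Ge \norm{\nabla^2 h}^2 + c_0 \sum_e \norm{F_e}^2 + \sum_e \mu\bigl( ( W_\beta^1 )''(r_e) F_e^2 \bigr) .
        \label{eq: lattice bochner}
    \end{equation}
    Fix a bond $e$ and a free endpoint $i = i(e)$ of it. Integrating by parts in $x_i$, we obtain
    \begin{align*}
        \bigl| \mu\bigl( ( W_\beta^1 )''(r_e) F_e^2 \bigr) \bigr| & \Le C \sqrt\beta\, \norm{F_e} \bigl( \norm{F_e\, \partial_i U} + 2 \norm{\partial_i F_e} \bigr) , \\
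        \mu( F_e^2\, \partial_i U^0\, \partial_i U ) & = \mu\bigl( F_e^2\, \partial_i^2 U^0 + 2 F_e\, \partial_i F_e\, \partial_i U^0 \bigr) .
    \end{align*}
    Since $\partial_i U - \partial_i U^0$ and $\partial_i^2 U^0$ are bounded, the second line implies $\norm{F_e\, \partial_i U} \Le C ( \norm{F_e} + \norm{\partial_i F_e} )$. Moreover, $\sum_e \norm{\partial_{i(e)} F_e}^2 \Le 4D \norm{\nabla^2 h}^2$. So the last sum of \eqref{eq: lattice bochner} is at most $C \sqrt\beta \bigl( \sum_e \norm{F_e}^2 + \norm{\nabla^2 h}^2 \bigr)$ in absolute value. With the Dirichlet Laplacian $H_0$ of the network, we have $\sum_e F_e^2 = |H_0^{\frac12} \nabla h|^2$. For small $\beta$, we conclude that
    \begin{equation}
        \norm{\bar{\mathcal L} h}^2 \Ge \frac12 \norm{\nabla^2 h}^2 + \frac{c_0}{2} \norm{H_0^{\frac12} \nabla h}^2 .
        \label{eq: lattice estimate}
    \end{equation}

    As in Lemma~\ref{lem: divergence}, \eqref{eq: lattice estimate} extends to $h = ( -\bar{\mathcal L} )^{-1} g$ for every centered $g \in L^2(\bar\mu)$. The field $w = \nabla h$ solves $\nabla^* w = g$ with $\norm{w}_\gamma^2 \Le ( 2 + \gamma^2 / m ) \norm{g}^2$, so Lemma~\ref{lem: reduction} gives the upper bound of $\mathbb V(\gamma)$.

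    If $g$ also belongs to $H^1(\bar\mu)$, then \eqref{eq: lattice estimate} gives
    \begin{equation*}
        \norm{g}^2 = \mu( \nabla g \cdot \nabla h ) \Le \sqrt{2 / c_0}\, \norm{H_0^{-\frac12} \nabla g}\, \norm{g} .
    \end{equation*}
    This is Assumption~\ref{ass: pinning} for $S = \emptyset$ and $H = \frac{c_0}{2} H_0$. Pinning a vertex turns it into an anchor, so the same argument applies to every $S$. Assumption~\ref{ass: smooth} holds because $W_\beta''$ is bounded uniformly in $\beta$.
\end{proof}

\section{Proofs for the absence of a speedup near a critical point}
\label{app: critical}

The lower bound of the mixing time comes from an almost conserved quantity: a particle with a low energy remembers the well that it occupies.

\begin{proof}[Proof of Theorem~\ref{thm: critical}]
    Since $-3 \Le W'' \Le 1$, we have $-4 \Le \nabla^2 U \Le 1$. The gradient of $U$ is a positive definite linear map plus a bounded field, so Assumption~\ref{ass: growth} holds. Write $Q := \sum_i x_i$.

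    \emph{Poincar\'e inequalities.} We use the Hubbard--Stratonovich decomposition, as in \cite{bauerschmidt2019}. The density $\bar\mu$ is the marginal of the density proportional to
    \begin{equation*}
        \exp\Bigl( -\sum_i W(x_i) + \sigma Q - \frac{( 5 + \delta ) n \sigma^2}{2} \Bigr) , \qquad ( x, \sigma ) \in \R^n \times \R .
    \end{equation*}
    Given $\sigma$, the coordinates are independent with the density $p_\sigma \propto e^{\sigma s - W(s)}$. Its normalizing constant is proportional to $e^{\sigma^2/2} \cosh 2\sigma$, so its variance is at most $5$. By \eqref{eq: splitting}, its Poincar\'e constant is bounded uniformly in $\sigma$. Given $x_S$, the potential of $\sigma$ has the second derivative at least $( 5 + \delta ) n - 5 |S^c| \Ge n\delta$. The derivative in $\sigma$ of the conditional mean of $f$ is the conditional covariance of $f$ and $Q$, whose square is at most $5n \Var( f \mid \sigma, x_S )$. The decomposition of the variance therefore gives
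    \begin{equation*}
        \Var_S(f) \Le \Bigl( 1 + \frac5\delta \Bigr) \mathbb E\bigl[ \Var( f \mid \sigma, x_S ) \bigm| x_S \bigr] \Le \frac C\delta \sum_{i \notin S} E_S ( \partial_i f )^2 .
    \end{equation*}
    This is Assumption~\ref{ass: pinning} with $H = c \delta I$. In particular, $m \Ge c\delta$ and $\norm{Q}^2 \Le C n / \delta$.

    \emph{A slow function.} The potential $W$ has a local maximum at $0$. Choose a smooth $\chi \Ge 0$ that is positive at $\min W$ and vanishes on a neighborhood of $[ W(0), \infty )$, and define
    \begin{equation*}
        F(s,v) := \operatorname{sign}(s)\, \chi\Bigl( W(s) + \frac{v^2}{2} \Bigr) , \qquad
        \psi := \sum_i F( x_i, v_i ) , \qquad
        f := \langle\psi\rangle = \sum_i \langle F\rangle(x_i) .
    \end{equation*}
    The function $F$ is smooth with compact support. Its average $\langle F\rangle$ is odd, nonnegative on $(0,\infty)$ and not identically zero. Hence $f$ is centered, and the mean of $\langle F\rangle$ under $p_\sigma$ is at least $c |\sigma|$ in absolute value for $|\sigma| \Le 1$.

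    Without pinning, the potential of $\sigma$ is even with the second derivative $n ( \delta + 4 \tanh^2 2\sigma )$. Normalized to vanish at $0$, it lies between $\frac12 n\delta \sigma^2$ and $\frac12 n\delta \sigma^2 + \frac43 n \sigma^4$. As $n \delta^2 \Ge 1$, the event $\frac12 \Le \sqrt{n\delta}\, |\sigma| \Le 1$ has a probability at least $c$, and $|\sigma| \Le 1$ on this event. Conditioning on $\sigma$ gives
    \begin{equation}
        \norm{f}^2 \Ge c\, n^2 \cdot \frac{1}{n\delta} = \frac{c n}{\delta} .
        \label{eq: slow variance}
    \end{equation}
    Since $\norm{\nabla f}^2 \Le C n$, we obtain $m \Le C\delta$.

    \emph{Lower bound of the normalized variance.} The function $F$ is conserved by the Hamiltonian flow of one particle in the potential $W$, so
    \begin{equation*}
        \mathcal A\psi = \frac{Q}{( 5 + \delta ) n} \sum_i \partial_v F( x_i, v_i ) .
    \end{equation*}
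    Given $x$, the terms of the sum are independent, bounded and odd in the velocity. Hence
    \begin{equation*}
        \langle \mathcal A\psi \rangle = 0 , \qquad
        \norm{\mathcal A\psi}^2 \Le \frac Cn \norm{Q}^2 \Le \frac C\delta , \qquad
        \norm{\nabla_v\psi}^2 \Le C n .
    \end{equation*}
    Let $\phi$ be the Poisson solution of $f$. By \eqref{eq: weak} and \eqref{eq: energy},
    \begin{equation*}
        \norm{f}^2 = \mu( f \psi ) = \mu\bigl( ( \phi - \langle\phi\rangle ) \mathcal A\psi \bigr) + \gamma \mu( \nabla_v\phi \cdot \nabla_v\psi ) \Le C \norm{\nabla_v\phi} \bigl( \delta^{-1} + \gamma^2 n \bigr)^{\frac12} .
    \end{equation*}
    Together with \eqref{eq: slow variance}, this gives
    \begin{equation}
        \mathbb V(\gamma) \Ge \frac{2\gamma \norm{\nabla_v\phi}^2}{\norm{f}^2} \Ge \frac c\delta \cdot \frac{1}{\gamma + ( n \delta \gamma )^{-1}} .
        \label{eq: critical variance}
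    \end{equation}

    If $\delta \Le \gamma \Le 1$, then $n \delta \gamma \Ge 1$, and \eqref{eq: critical variance} with \eqref{eq: quoted} gives $\tmix(\gamma) \Ge c / \delta$. If $\gamma \Le \delta$ or $\gamma \Ge 1$, the lower bound of \eqref{eq: known} and $m \Le C\delta$ give the same conclusion. Conversely, the upper bound of \eqref{eq: known} gives $\tmix(1) \Le C / m$.
\end{proof}

\end{document}
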